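\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,geometry}

\newtheorem{pdef}{Definition}[section]
\newtheorem{thm}[pdef]{Theorem}
\newtheorem{lem}[pdef]{Lemma}
\newtheorem{prop}[pdef]{Proposition}
\newtheorem{remark}[pdef]{Remark}
\numberwithin{equation}{section}

\def\bfconv{\mathbin{\boxplus\boxplus}}
\def\M{\mathcal{M}}
\def\LL{\mathcal{L}}
\def\K{\mathcal{K}}
\def\HH{\mathbb{H}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\dd{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\title{Uniform limit theorems in bi-free and multivariate free probability theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An arbitrary sum of free $d$-tuples of selfadjoint operators is shown to be infinitely divisible up to $k$ of its terms and an error of order $1/k$. The error is measured by the Kolmogorov distance, simultaneously for all selfadjoint noncommutative polynomials of a given degree, and its order is optimal. No moment, infinitesimality or commutation hypothesis is made. For $n$ identically distributed terms no term has to be set aside and the error is of order $1/n$; for bounded tuples the Fuglede--Kadison determinants of polynomials then agree within a factor $e^{C/n}$. The corresponding theorem is obtained for bi-free convolutions of arbitrary planar distributions. Moreover, every $n$-th bi-free convolution power lies within Kolmogorov distance $C\log n/n$ of a translated bi-free compound Poisson law, with an absolute constant $C$.
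\end{abstract}

\maketitle

\section{Introduction}
The aim of this paper is to determine how far a sum of free or bi-free random vectors can be from an infinitely divisible law when nothing is assumed about the summands.

Let $\mathscr{P}_{\R^d}$ stand for the set of probability distributions on $\R^d$. Voiculescu's theory of pairs of faces \cite{V1} gives rise to the bi-free convolution $\bfconv$ on $\mathscr{P}_{\R^2}$. Hasebe, Huang and Wang \cite{HHW} defined it for measures with unbounded support and solved the limit problem for infinitesimal triangular arrays. The limits are $\bfconv$-infinitely divisible, and the convergence criteria are the classical ones. The one-dimensional form of the first statement is due to Bercovici and Pata \cite{BP}. Such theorems are asymptotic. They give no information on an individual convolution, or on a sequence that cannot be normalized so as to converge.

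In classical probability this gap is filled by the \emph{uniform limit theorems}. Write $d_K$ for the Kolmogorov distance, the uniform distance between distribution functions. Kolmogorov \cite{Kol} discovered that the distance from $\mu^{*n}$ to the infinitely divisible laws tends to zero uniformly over all $\mu\in\mathscr{P}_\R$, and Arak \cite{Arak} found the exact order $n^{-2/3}$. Non-identical summands and random vectors are discussed in \cite{LeCam,AZ,GZ}. The free version of the problem was taken up by Chistyakov and G\"otze \cite{CG}, who obtained, for one variable, bounds depending on $\mu$. For several noncommuting variables there are qualitative limit theorems \cite{BPV} and Berry--Esseen estimates in terms of moments and norms \cite{BM}. We know of no uniform theorem for noncommuting tuples or for planar distributions, and these are the cases studied here.

Let $X_1,\ldots,X_N$ be free $d$-tuples of selfadjoint operators, possibly unbounded, and let $S$ be their sum. A few dominant terms may keep $S$ away from every infinitely divisible law. Our main result, Theorem \ref{main}, says that nothing else can. Given $r$ and $k$, there exist a set $I$ of at most $k$ indices and an infinitely divisible tuple $Y$, free from the $X_j$, such that
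\begin{equation}\label{intro1}
d_K\bigg(P(S),\,P\Big(\sum_{j\in I}X_j+Y\Big)\bigg)\leq\frac{C(d,r)}{k}
\end{equation}
for every selfadjoint noncommutative polynomial $P$ of degree at most $r$. The constant depends neither on $N$, nor on the distributions of the $X_j$, nor on the coefficients of $P$. For $n$ identically distributed terms one may take $I=\varnothing$, and the bound becomes $C(d,r)/n$. For bounded tuples we then also control determinants and Brown measures of non-selfadjoint polynomials (Theorem \ref{det}).

The bi-free counterpart of \eqref{intro1} is Theorem \ref{bifree1}. It holds for arbitrary $\mu_1,\ldots,\mu_N\in\mathscr{P}_{\R^2}$, with error $C/k$ in a scale-invariant distance between two-variable Cauchy transforms. Any $k$ factors of an infinitesimal array are asymptotically negligible, so this is a non-asymptotic form of the Hin\v{c}in type theorem in \cite{HHW}. For convolution powers, Theorem \ref{bifree2} gives
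\begin{equation}\label{intro2}
\sup_{\mu\in\mathscr{P}_{\R^2}}\ \inf_{\nu\in\mathcal{ID}(\boxplus\boxplus)}d_K\big(\mu^{\boxplus\boxplus n},\nu\big)\leq\frac{C\log n}{n},
\end{equation}
where $\mathcal{ID}(\boxplus\boxplus)$ is the class of $\bfconv$-infinitely divisible laws. The rate is much faster than the classical one, so the parallel between the two theories ends at this level. The orders $1/k$ and $1/n$ cannot be improved. We do not know whether the logarithm in \eqref{intro2} is necessary.

Several ingredients are borrowed. Accompanying compound Poisson laws, centered at the mean of a central part of each summand, come from the classical theory \cite{Kol,LeCam}. Linearization of polynomials goes back to \cite{HT} and was combined with matrix-valued subordination in \cite{BMS}. The use of $2\times2$ matrices for bi-free convolution appears in \cite{BBGS}. What we add is an exact formula for the variation of a log-determinant along a Poissonization path, a choice of centers that serves all matrix pencils at once, and a pencil-dependent speed along the path that avoids resonances.

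Section 2 collects notation and standard facts. The path is constructed in Section 3, and the main estimate is proved in Section 4. Noncommuting tuples are treated in Section 5 and bi-free convolutions in Section 6, while Section 7 contains the lower bound.

\section{Preliminaries}
Let $(\M,\tau)$ be a von Neumann algebra with a faithful normal tracial state, enlarged by free products whenever this is convenient. A \emph{tuple} is a family $X=(X^{(1)},\ldots,X^{(d)})$ of selfadjoint operators affiliated with $\M$. Tuples are free if the von Neumann algebras they generate are free. A tuple is \emph{infinitely divisible} if, for every $n$, it is distributed as a sum of $n$ free identically distributed tuples. The letter $C$ denotes constants depending only on $d$ and on the matrix size $m$ (or the degree $r$).

On $M_m(\M)$ we use the expectation $E=\mathrm{id}\otimes\tau$ onto $M_m(\C)$ and the trace $\Tr=\Tr\circ E$, normalized by $\Tr1=m$. With $\|y\|_2^2=\Tr(y^*y)$ one has $\|E[xy]\|\leq\|x\|_2\|y\|_2$. The \emph{rank} $\rk y$ is the trace of the support projection of $y$. It is subadditive and does not increase under multiplication. For selfadjoint $y,\tilde y$ and $x\in\R$,
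\begin{equation}\label{rank}
\big|\Tr\chi_{(-\infty,x]}(y)-\Tr\chi_{(-\infty,x]}(\tilde y)\big|\leq\rk(y-\tilde y).
\end{equation}
We also use Sylvester's law: the traces of the negative and kernel projections of $g^*yg$ do not depend on the invertible element $g$. These facts follow from the min-max principle, see \cite{BV,FK}.

Put $\HH_m=\{B\in M_m(\C):\Im B>0\}$. A \emph{pencil} is a pair $(a,B)$, where $B\in\HH_m$ and $a(\mathbf x)=\sum_iA_i\mathbf x^{(i)}$ with Hermitian $A_i\in M_m(\C)$. For a bounded tuple $X$ define
\[G_X(B)=E\big[(B-a(X))^{-1}\big],\qquad \LL_X(B)=\Tr\log(B-a(X)),\]
with the principal branch of the logarithm. Recall that $d\Tr\log y=\Tr(y^{-1}dy)$. We compare bounded tuples by means of
\[\dd_m(X,\tilde X)=\sup_{(a,B)}\big|\Im\LL_X(B)-\Im\LL_{\tilde X}(B)\big|.\]
This quantity is nondecreasing in $m$, and it is unchanged when both tuples are translated by the same vector.

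\begin{prop}\label{rankprop}
We have $\dd_m(X,\tilde X)\leq\pi m\min\big\{1,\sum_i\rk(X^{(i)}-\tilde X^{(i)})\big\}$.
\end{prop}

\begin{proof}
Let $g=(\Im B)^{-1/2}$ and $y=B-a(X)$. Differentiating $s\mapsto\Tr\log(g^syg^s)$ shows that its imaginary part is constant. Hence $\Im\LL_X(B)=\Tr\arg\big(i+g(\Re y)g\big)$. The function $x\mapsto\arg(i+x)$ is monotone with values in $(0,\pi)$, and \eqref{rank} applies.
\end{proof}

For a bounded tuple $X$ and $t\geq1$, let $X_{[t]}=0\oplus X$ in the algebra $\C\oplus\M$, whose summands carry the weights $1-1/t$ and $1/t$. Let $X\langle t\rangle$ be a tuple whose free cumulants are $t$ times those of $X_{[t]}$. It is realized as the compression of $tX_{[t]}$ by a free projection of trace $1/t$ \cite[Lecture 14]{NS}. Applying this realization to the $2d$-tuple $(X,\tilde X)$ gives
\begin{equation}\label{rankcomp}
\rk\big(X\langle t\rangle^{(i)}-\tilde X\langle t\rangle^{(i)}\big)\leq\rk\big(X^{(i)}-\tilde X^{(i)}\big).
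\end{equation}
The cumulant of $X\langle t\rangle$ indexed by a word $w$ of length $l$ is
\begin{equation}\label{cum}
\kappa_w(X\langle t\rangle)=\sum_{\pi\in NC(l)}\text{M\"ob}(\pi,1_l)\,t^{1-|\pi|}\,\tau_\pi(w(X)).
\end{equation}
This is a polynomial in $1/t$, bounded by $(32\max_i\|X^{(i)}\|)^l$ for complex $|1/t|\leq2$. Thus the tuples $X\langle t\rangle$ are uniformly bounded, and they converge in moments to the \emph{compound free Poisson tuple} $X\langle\infty\rangle$, whose cumulants are the moments of $X$. The latter is infinitely divisible, being a sum of $n$ free copies of $X_{[n]}\langle\infty\rangle$. For $\mathbf c\in\R^d$ we call $\mathbf c+(X-\mathbf c)\langle\infty\rangle$ the \emph{accompanying tuple} of $X$ with center $\mathbf c$.

Finally, let $X$ be a bounded pair. Left multiplication by $X^{(1)}$ and right multiplication by $X^{(2)}$ commute on $L^2(\M)$. Their joint distribution $\rho_X\in\mathscr{P}_{\R^2}$ at the vector $1$ satisfies
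\[\int f(s)g(t)\,d\rho_X(s,t)=\tau\big(f(X^{(1)})g(X^{(2)})\big).\]
Every compactly supported planar law arises in this way. Left and right multiplications by free subalgebras are bi-free \cite{V1}. Therefore
\begin{equation}\label{twoband}
\rho_{X_1+X_2}=\rho_{X_1}\bfconv\rho_{X_2}\qquad\text{for free bounded pairs }X_1,X_2.
\end{equation}
For a finite positive measure $\lambda$ on $\R^2$, let $\Pi(\lambda)$ be the bi-free compound Poisson law with $\phi$-transform $\int\big[\frac{zw}{(z-s)(w-t)}-1\big]d\lambda(s,t)$. By \eqref{twoband} and \cite[Theorem 5.6]{HHW},
\begin{equation}\label{poisson}
\rho_{X\langle\infty\rangle}=\lim_{n\to\infty}\big((1-\tfrac1n)\delta_{\mathbf 0}+\tfrac1n\rho_X\big)^{\boxplus\boxplus n}=\Pi(\rho_X).
\end{equation}
We shall also use that $\bfconv$ is weakly continuous and that marginals of a bi-free convolution are the free convolutions of the marginals \cite[Section 2]{HHW}.

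\section{Interpolation between a sum and its accompanying law}
Fix bounded tuples $X_1,\ldots,X_N$ and a linear map $a$ as above. For $\mathbf t\in[1,\infty)^N$, let
\[S_{\mathbf t}=X_1\langle t_1\rangle+\cdots+X_N\langle t_N\rangle\]
with free summands. Write $\hat X_j=(X_j)_{[t_j]}$, $\LL=\LL_{S_{\mathbf t}}$, $G=G_{S_{\mathbf t}}$ and $F=G^{-1}$.

\begin{lem}\label{path}
There are holomorphic maps $\omega_j:\HH_m\to\HH_m$, depending continuously on $\mathbf t$, such that
\begin{equation}\label{sub}
G_{\hat X_j}(\omega_j)=G,\qquad B=F+\sum_jt_j(\omega_j-F).
\end{equation}
For each $B\in\HH_m$ the function $\mathbf t\mapsto\LL(B)$ is of class $C^1$, and
\begin{equation}\label{deriv}
\partial_{t_j}\LL=\Tr\log\omega_j-\Tr\log F-\Tr(G\omega_j-1).
\end{equation}
\end{lem}

\begin{proof}
The elements $a(X_j\langle t_j\rangle)$ are free over $M_m(\C)$. The subordination theorem \cite{BMS} therefore provides holomorphic self-maps $\tilde\omega_j$ of $\HH_m$ with $\Im\tilde\omega_j(B)\geq\Im B$ and $G_{X_j\langle t_j\rangle}(\tilde\omega_j)=G$. Put $\omega_j=F+(\tilde\omega_j-F)/t_j$. This is a convex combination of two points of $\HH_m$.

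The $M_m(\C)$-valued $R$-transform of $a(X)$ is $\mathcal R_X(g)=\sum_w\kappa_w(X)A_{w_1}gA_{w_2}\cdots gA_{w_l}$ (see \cite[Chapter 9]{MS}). Hence $\mathcal R_{X_j\langle t_j\rangle}=t_j\mathcal R_{\hat X_j}$. Let $U\subset\HH_m$ be the open set where $\Im B$ exceeds a large constant, which by \eqref{cum} can be chosen independently of $\mathbf t$. On $U$ we have
\[B=F+\sum_jt_j\mathcal R_{\hat X_j}(G),\qquad\omega_j=F+\mathcal R_{\hat X_j}(G).\]
So \eqref{sub} holds on $U$, and then on $\HH_m$ by the identity theorem. On $U$ all these functions are smooth in $\mathbf t$, again by \eqref{cum}. Vitali's theorem, applied to $G$ and $(\omega_j+i)^{-1}$, gives their continuity in $\mathbf t$, locally uniformly on $\HH_m$.

Note that $t_j\LL_{\hat X_j}(\omega)=(t_j-1)\Tr\log\omega+\LL_{X_j}(\omega)$. We claim that
\begin{equation}\label{var}
\LL(B)=\Tr\log F+\sum_j\big[(t_j-1)\Tr\log\omega_j+\LL_{X_j}(\omega_j)-t_j\Tr\log F\big].
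\end{equation}
By \eqref{sub}, the differential of the right side with respect to $F$ and the $\omega_j$ is
\[\Tr G\Big(dF+\sum_jt_j(d\omega_j-dF)\Big).\]
For fixed $\mathbf t$ this equals $\Tr(G\,dB)=d\LL$. Both sides of \eqref{var} are $m\log(iy)+o(1)$ at $B=iy$ as $y\to\infty$, which proves the claim.

Now fix $B\in U$ and differentiate \eqref{var} in $t_j$. The explicit dependence on $t_j$ contributes $\Tr\log\omega_j-\Tr\log F$. By \eqref{sub}, the differential displayed above contributes $-\Tr G(\omega_j-F)$. This is \eqref{deriv} on $U$. Its integrated form extends to $\HH_m$ by analyticity, and its right side is continuous in $\mathbf t$.
\end{proof}

For given $\mathbf t$ and $B$, set $H=\Im F$ and
\begin{gather*}
v_j=1-H^{-1/2}(\Im\omega_j)H^{-1/2},\qquad u_j=t_j\Tr v_j,\\
K_j=H^{1/2}G\omega_jH^{-1/2}-1,\qquad\Theta(\mathbf x)=H^{1/2}G\,a(\mathbf x)H^{-1/2}.
\end{gather*}
Define $D_j\in M_m(\C\oplus\M)$ by
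\begin{equation}\label{Dj}
1+D_j=\big(1+K_j-\Theta(\hat X_j)\big)^{-1}=H^{1/2}\big(\omega_j-a(\hat X_j)\big)^{-1}FH^{-1/2}.
\end{equation}
It is essential that the linear map $\Theta$ does not depend on $j$.

\begin{lem}\label{variance}
The following statements hold.
\begin{enumerate}[$\qquad(1)$]
\item $E[D_j]=0$ and $E[D_j^*(1-v_j)D_j]=v_j$.
\item $0\leq v_j\leq1$, $\sum_jt_jv_j\leq1$, and $\sum_ju_j\leq m$.
\item $H\geq\Im B$ and $\|\Theta(\mathbf x)\|\leq\|a(\mathbf x)\|\,\|(\Im B)^{-1}\|$ for $\mathbf x\in\R^d$.
\item If $\|K_j\|\leq1/2$, then $|\partial_{t_j}\LL|\leq m\|K_j\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z=(\omega_j-a(\hat X_j))^{-1}$. Then $E[Z]=G$, which gives $E[D_j]=0$. Moreover $Z^*(\Im\omega_j)Z=-\Im Z$ and $-F^*(\Im G)F=H$. Hence $E[(1+D_j)^*(1-v_j)(1+D_j)]=1$, and (1) follows. As $1-v_j>0$, we get $v_j\geq0$.

The imaginary part of \eqref{sub} reads $\Im B=H^{1/2}(1-\sum_jt_jv_j)H^{1/2}$. This gives (2) and $H\geq\Im B$. The matrix $H^{1/2}GH^{1/2}$ is the inverse of a matrix with imaginary part $1$, so it is a contraction, and (3) follows.

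The segment from $F$ to $\omega_j$ lies in $\HH_m$, and $G\omega_j-1$ is similar to $K_j$. Integrating along the segment turns \eqref{deriv} into
\[\partial_{t_j}\LL=-\int_0^1s\Tr\big(K_j^2(1+sK_j)^{-1}\big)\,ds,\]
which yields (4).
\end{proof}

We call the index $j$ \emph{regular} at $(\mathbf t,B)$ if $\|v_j\|\leq1/2$. By Lemma \ref{variance}, at most $2m$ indices are not regular, every index with $t_j\geq2$ is regular, and
\begin{equation}\label{Dbound}
\|D_j\|_2^2\leq2u_j/t_j\qquad\text{for regular }j.
\end{equation}

\section{Centering and the main estimate}
For a complex linear form $\ell$ on $\R^d$, the spread of $\ell(X_j)$ is measured by
\[Q_j(\ell)=\min_{\alpha\in\C}\tau\big(\min\{1,|\ell(X_j)-\alpha|^2\}\big).\]
This number is at most $1$ and does not change when $X_j$ is translated.

\begin{lem}\label{spread}
For all $\mathbf t$ and all pencils, every matrix entry $\ell$ of $\Theta$ satisfies $\sum_jQ_j(\ell)\leq18m$.
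\end{lem}

\begin{proof}
Let $j$ be regular, and let $D$ be the component of $D_j$ in $M_m(\M)$. Then $\|D\|_2^2\leq2u_j$ by \eqref{Dbound}. Put $D'=D\chi_{[0,1/2]}(|D|)$, so that $\rk(D-D')\leq4\|D\|_2^2$. By \eqref{Dj},
\[K_j-\Theta(X_j)=\big[(1+D')^{-1}-1\big]+\big[(1+D)^{-1}-(1+D')^{-1}\big].\]
The first bracket has squared $2$-norm at most $8u_j$, and the second has rank at most $8u_j$. Their entries obey the same bounds. Thus, for some $\alpha\in\C$, the element $y=\ell(X_j)-\alpha$ splits as $y'+y''$ with $\|y'\|_2^2\leq8u_j$ and $\rk y''\leq8u_j$. If $e$ is the kernel projection of $y''$, then
\[\tau(\min\{1,|y|^2\})\leq\tau(1-e)+\|ye\|_2^2\leq16u_j.\]
The regular indices therefore contribute at most $16m$, and the others at most $2m$.
\end{proof}

Given $L>0$, let $\K_L$ be the set of complex linear forms $\ell$ whose coefficients have modulus at most $L$ and which satisfy $\sum_jQ_j(\ell)\leq22m$. Call a pencil \emph{$L$-bounded} if $\|A_i\|\,\|(\Im B)^{-1}\|\leq L$ for all $i$. For such a pencil the entries of $\Theta$ belong to $\K_L$, by Lemmas \ref{variance}(3) and \ref{spread}.

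\begin{pdef}{\normalfont
A bounded tuple $X$ is \emph{$(\delta,\K_L)$-centered} if there is a projection $e\in\M$ with $\tau(1-e)\leq\delta$ such that, for every $\ell\in\K_L$,
\[\tau(\ell(X)e)=0,\qquad\|\ell(X)e\|_2^2\leq\delta,\qquad\|\ell(X)e\|\leq\frac1{8m}.\]}
\end{pdef}

\begin{lem}\label{center}
There are numbers $\delta_j\geq0$ with $\sum_j\delta_j\leq C_1$, where $C_1$ depends only on $d$ and $m$, having the following property. Whenever $\delta_j<1$, the tuple $X_j-\mathbf c_j$ is $(\delta_j,\K_L)$-centered for some $\mathbf c_j\in\R^d$ with $|\mathbf c_j^{(i)}|\leq\|X_j^{(i)}\|$. If the $X_j$ are identically distributed, then $\delta_j$ and $\mathbf c_j$ can be chosen independently of $j$.
\end{lem}

\begin{proof}
The set $\K_L$ is bounded and contains a neighborhood of zero. Choose $\ell_1,\ldots,\ell_d\in\K_L$ whose determinant has modulus at least half the supremum over all such choices. By Cramer's rule, every $\ell\in\K_L$ equals $\sum_i\beta_i\ell_i$ with $|\beta_i|\leq2$.

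Let $\alpha_{ji}$ attain the minimum in $Q_j(\ell_i)$, let $\epsilon=1/(32dm)$, and put
\[e_j=\bigwedge_i\chi_{[0,\epsilon]}\big(|\ell_i(X_j)-\alpha_{ji}|\big),\qquad\delta_j=\epsilon^{-2}\sum_iQ_j(\ell_i).\]
Then $\tau(1-e_j)\leq\delta_j$ and $\sum_j\delta_j\leq22dm\epsilon^{-2}$. For $\ell$ as above and $\alpha=\sum_i\beta_i\alpha_{ji}$, we have
\[\|(\ell(X_j)-\alpha)e_j\|\leq2d\epsilon,\qquad\|(\ell(X_j)-\alpha)e_j\|_2^2\leq4d\sum_iQ_j(\ell_i)\leq\delta_j.\]
If $\delta_j<1$, set $\mathbf c_j=\tau(X_je_j)/\tau(e_j)$. Then $\ell(\mathbf c_j)e_j$ is the orthogonal projection of $\ell(X_j)e_j$ onto $\C e_j$, and $|\ell(\mathbf c_j)-\alpha|\leq2d\epsilon$. Replacing $\alpha$ by $\ell(\mathbf c_j)$ thus makes the trace vanish, does not increase the $2$-norm, and leaves the operator norm at most $4d\epsilon=1/(8m)$.
\end{proof}

\begin{lem}\label{local}
There is $\delta_0\in(0,1)$, depending only on $d$ and $m$, with the following property. Suppose that $X_j$ is $(\delta,\K_L)$-centered with $\delta\leq\delta_0$, that the entries of $\Theta$ lie in $\K_L$, and that $j$ is regular. Then
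\[\|K_j\|\leq\frac18\qquad\text{and}\qquad|\partial_{t_j}\LL|\leq\frac{C\delta u_j}{t_j^2}.\]
\end{lem}

\begin{proof}
Let $e_j$ be the projection in the definition, put $e=1\oplus e_j$, and write $\Theta$ for $\Theta(\hat X_j)$. Then
\[\tau(1-e)\leq\delta/t_j,\qquad E[\Theta e]=0,\qquad\|\Theta e\|_2^2\leq m^2\delta/t_j.\]
By \eqref{Dj} we have $(1+D_j)K_j=-D_j+\Theta+D_j\Theta$. Multiply on the right by $e$, which commutes with $K_j$, and apply $E$:
\[\big(\tau(e)+E[D_je]\big)K_j=-E[D_je]+E[D_j\Theta e].\]
Here $E[D_je]=-E[D_j(1-e)]$. By \eqref{Dbound} and the Cauchy--Schwarz inequality, both expectations on the right have norm at most $m\sqrt{2\delta u_j}/t_j$. Since $u_j\leq m$, the factor in front of $K_j$ has an inverse of norm at most $2$ once $\delta_0$ is small. Hence $\|K_j\|\leq4m\sqrt{2\delta u_j}/t_j$. We conclude by decreasing $\delta_0$ and using Lemma \ref{variance}(4).
\end{proof}

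An index may fail to be regular because a rare value of $X_j$ resonates with the pencil, and then Lemma \ref{local} is not available. However, the path joining the two endpoints may depend on the pencil. We let such indices wait.

\begin{prop}\label{global}
Let $J\subset\{1,\ldots,N\}$, and suppose that $X_j$ is $(\delta,\K_L)$-centered for all $j\in J$, where $\delta\leq\delta_0$. Form the sums of free tuples
\[S=\sum_jX_j,\qquad S'=\sum_{j\notin J}X_j+\sum_{j\in J}X_j\langle\infty\rangle.\]
Then $|\Im\LL_S(B)-\Im\LL_{S'}(B)|\leq C\delta$ for every $L$-bounded pencil. If the $X_j$ are identically distributed, $N\geq2$ and $J=\{1,\ldots,N\}$, then even $|\LL_S(B)-\LL_{S'}(B)|\leq C\delta$.
\end{prop}

\begin{proof}
Fix the pencil, and keep $t_j=1$ for $j\notin J$. We move the other parameters from $1$ to $\infty$ in three steps.

\emph{Step 1.} By Peano's theorem the system
\[\dot t_j=\max\{0,\,1-2\|v_j\|\},\qquad t_j(0)=1,\qquad j\in J,\]
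has a solution on $[0,2]$, since its right side is a bounded continuous function of $\mathbf t$. Only regular indices move, and their speed is at most one. By Lemma \ref{local} and $\sum_ju_j\leq m$, the total change of $\LL$ is at most $C\delta$.

Let $J_0=\{j\in J:t_j(2)<2\}$. Since $t_j(2)\geq3-2\int_0^2\|v_j\|\,ds$, each $j\in J_0$ has $\int_0^2\|v_j\|\,ds>1/2$. As $\sum_j\|v_j\|\leq m$, it follows that $|J_0|\leq4m$.

\emph{Step 2.} For $j\in J_0$ replace $X_j$ by $X_j^\circ=e_jX_je_j$, where $e_j$ is the projection that centers $X_j$. Each coordinate changes by an operator of rank at most $2\delta$. By \eqref{rankcomp} and Proposition \ref{rankprop}, this changes $\Im\LL$ by at most $C\delta$, whatever the value of $\mathbf t$.

We keep the set $\K_L$ defined by the original family. Apply Lemma \ref{spread} to the modified family, and bound $Q_j$ by $1$ for $j\in J_0$. This shows that the entries of the new $\Theta$ still lie in $\K_L$, for every $\mathbf t$ and at every point $B+iy$ with $y\geq0$. For $j\in J_0$ the tuple $X_j^\circ$ is $(\delta,\K_L)$-centered, and $\|\Theta(X_j^\circ)\|\leq1/8$.

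We claim that every $j\in J_0$ is now regular for all $\mathbf t$. If $j$ is regular at $(\mathbf t,B+iy)$, then $\|K_j\|\leq1/8$ by Lemma \ref{local}. Hence $\|D_j\|\leq1/3$ by \eqref{Dj}, and $\|v_j\|\leq1/9$ by Lemma \ref{variance}(1). The continuous function $y\mapsto\|v_j\|$ therefore takes no value in $(1/9,1/2]$. It tends to zero as $y\to\infty$, because $\omega_j-F$ remains bounded while $H\geq y$. This proves the claim.

By Lemma \ref{local}, raising $t_j$ to $2$ for all $j\in J_0$ changes $\LL$ by at most $C\delta$. Having done so, we restore the original tuples $X_j$, which changes $\Im\LL$ by at most $C\delta$ once more.

\emph{Step 3.} Now $t_j\geq2$ for all $j\in J$. Let these parameters increase at unit speed. Their indices stay regular, so the change of $\LL$ is at most $C\delta\int_0^\infty(2+s)^{-2}ds$. In the limit $\LL$ tends to $\LL_{S'}(B)$, because the tuples $S_{\mathbf t}$ are uniformly bounded and converge in moments. The first assertion follows.

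In the identically distributed case, take $t_1=\cdots=t_N=s$. The functions $\omega_j$ coincide on $U$, hence everywhere, and so $v_j\leq1/N$ for all $j$. Thus all indices are regular, and Lemma \ref{local} bounds the change of $\LL$ by $C\delta\int_1^\infty s^{-2}ds$.
\end{proof}

\section{Uniform limit theorems for noncommuting tuples}
We first state the result for pencils.

\begin{thm}\label{pencil}
Let $X_1,\ldots,X_N$ be free bounded $d$-tuples with sum $S$, and let $m,k\geq1$. There exist a set $I$ of at most $k$ indices and centers $\mathbf c_j$, $j\notin I$, such that
\[\dd_m\Big(S,\sum_{j\in I}X_j+Y\Big)\leq\frac Ck.\]
Here $Y$ is free from the $X_j$, and it is the sum of free accompanying tuples of the $X_j$, $j\notin I$. If the $X_j$ are identically distributed and $N\geq C$, then one can choose $I=\varnothing$ and equal centers so that $|\LL_S(B)-\LL_Y(B)|\leq C/N$ for all pencils of size at most $m$.
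\end{thm}

\begin{proof}
By Proposition \ref{rankprop} we may assume that $C_1/k\leq\delta_0$. Fix $L$, apply Lemma \ref{center}, and let $I=\{j:\delta_j>C_1/k\}$. Then $|I|\leq k$. Translating the tuples changes neither $\K_L$ nor the class of $L$-bounded pencils. Hence Proposition \ref{global}, with $\delta=C_1/k$, gives the required inequality for all $L$-bounded pencils.

The set $I$ and the centers depend on $L$, but they range over a compact set. Choose a sequence $L\to\infty$ along which $I$ is constant and the centers converge. Every pencil is $L$-bounded for large $L$, and its log-determinant depends continuously on the centers. So the limiting centers serve all pencils.

In the identically distributed case $\delta_j\leq C_1/N$ for all $j$, and we use the second part of Proposition \ref{global} in the same way. Smaller pencils are covered by adding a constant diagonal block.
\end{proof}

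To pass to polynomials, let $W$ be the set of words of length at most $r$ in $d$ letters. Let $E_i$ be the nilpotent operator on $\C^W$ that prefixes the $i$-th letter to a word, and annihilates words of length $r$. Let $\mathbf b\in\C^W$ be the basis vector of the empty word, and put $V=1-\sum_iE_iX^{(i)}$. The entries of the column $V^{-1}\mathbf b$ are the monomials $w(X)$, $w\in W$. Thus every polynomial of degree at most $r$ can be written as
\begin{equation}\label{lin}
P(X)=\mathbf pV^{-1}\mathbf b,
\end{equation}
where $\mathbf p$ is the row of its coefficients. In the rest of this section $m=2|W|+2$. The Kolmogorov distance between selfadjoint operators is that between their spectral distributions.

\begin{thm}\label{main}
For all $d$ and $r$ there is a constant $C$ with the following property. Let $X_1,\ldots,X_N$ be arbitrary free $d$-tuples with sum $S$, and let $k\geq1$. Then there exist a set $I$ of at most $k$ indices and a bounded infinitely divisible tuple $Y$, free from the $X_j$, such that
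\[d_K\bigg(P(S),\,P\Big(\sum_{j\in I}X_j+Y\Big)\bigg)\leq\frac Ck\]
for all selfadjoint polynomials $P$ of degree at most $r$. If the $X_j$ are identically distributed, then there is such a tuple $Y$ with $d_K(P(S),P(Y))\leq C/N$ for all these polynomials.
\end{thm}

\begin{proof}
Let $X$ be a bounded tuple and $P$ a selfadjoint polynomial written as in \eqref{lin}. The selfadjoint matrix
\[h=\begin{pmatrix}0&\mathbf p&\mathbf b^*\\ \mathbf p^*&0&-V^*\\ \mathbf b&-V&0\end{pmatrix}\]
is affine in $X$, so $h+i\epsilon$ is the value of a pencil for $\epsilon>0$. The lower right $2\times2$ block of $h$ is invertible and unitarily equivalent to its negative. Its Schur complement is $2P(X)$. By Sylvester's law,
\[\lim_{\epsilon\to0^+}\frac1\pi\Im\Tr\log(h+i\epsilon)=|W|+\tau\big(\chi_{(-\infty,0)}(P(X))\big)+\tfrac12\tau\big(\chi_{\{0\}}(P(X))\big).\]
Apply this to $P-x$, where $x$ is an atom of neither $P(X)$ nor $P(\tilde X)$. We obtain
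\begin{equation}\label{polyK}
d_K\big(P(X),P(\tilde X)\big)\leq\pi^{-1}\dd_m(X,\tilde X).
\end{equation}
For bounded tuples the theorem now follows from Theorem \ref{pencil}, the second assertion being trivial for small $N$.

In general, truncate every coordinate of every $X_j$ at a common level. Take the level so high that the ranks of all the changes add up to at most $\min\{1/k,1/N\}$, and choose $I$ and $Y$ for the truncated tuples. Expanding monomials telescopically shows that undoing the truncation changes $P(S)$ and $P(\sum_{j\in I}X_j+Y)$ by operators of rank at most $r|W|\min\{1/k,1/N\}$. An application of \eqref{rank} finishes the proof.
\end{proof}

For identically distributed summands the real part of $\LL$ is controlled as well. Let $\Delta(y)=\exp\Tr\log|y|$ be the Fuglede--Kadison determinant. The Brown measure $\beta_y$ of $y\in\M$ is the distributional Laplacian of $\lambda\mapsto(2\pi)^{-1}\log\Delta(y-\lambda)$; see \cite[Chapter 11]{MS}.

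\begin{thm}\label{det}
Let $S$ be the sum of $n\geq C$ free copies of a bounded $d$-tuple $X$. There is a center for which the sum $Y$ of $n$ free accompanying tuples of $X$ satisfies
\[e^{-C/n}\Delta(P(Y))\leq\Delta(P(S))\leq e^{C/n}\Delta(P(Y))\]
for every polynomial $P$ of degree at most $r$, selfadjoint or not. Consequently, for every smooth compactly supported function $f$ on $\C$,
\[\Big|\int f\,d\beta_{P(S)}-\int f\,d\beta_{P(Y)}\Big|\leq\frac Cn\|\nabla^2f\|_{L^1}.\]
\end{thm}

\begin{proof}
For any bounded tuple, \eqref{lin} gives the factorization
\[y:=\begin{pmatrix}0&\mathbf p\\ \mathbf b&-V\end{pmatrix}=\begin{pmatrix}1&-\mathbf pV^{-1}\\0&1\end{pmatrix}\begin{pmatrix}P&0\\0&-V\end{pmatrix}\begin{pmatrix}1&0\\-V^{-1}\mathbf b&1\end{pmatrix}.\]
Unipotent elements have determinant one, so $\Delta(y)=\Delta(P)$. The selfadjoint matrix $h=\left(\begin{smallmatrix}0&y\\y^*&0\end{smallmatrix}\right)$ is affine in the tuple and has size $m$. As $\epsilon\to0^+$,
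\[\Re\Tr\log(h+i\epsilon)=\Tr\log(y^*y+\epsilon^2)\to2\log\Delta(P)\in[-\infty,\infty).\]
The first assertion thus follows from Theorem \ref{pencil}. Applying it to $P-\lambda$ and integrating against $\nabla^2f$ gives the second.
\end{proof}

\begin{remark}{\normalfont
Suppose that the $X_j$ are bounded and that all their coordinates have rank at most $p$. The projection onto the common kernel of the coordinates shows that $X_j$ is $(dp,\K_L)$-centered for every $L$. By Proposition \ref{global} and \eqref{polyK}, the tuple $Y=\sum_jX_j\langle\infty\rangle$ satisfies $d_K(P(S),P(Y))\leq Cp$, however large $N$ is. This is a multivariate free analogue of Zaitsev's inequality for rare events \cite{Z}.}
\end{remark}

\section{Uniform limit theorems for bi-free convolutions}
For $\mu\in\mathscr{P}_{\R^2}$ let $G_\mu(z,w)=\int(z-s)^{-1}(w-t)^{-1}d\mu(s,t)$. The distance
\[\varrho(\mu,\nu)=\sup_{z,w\in\C\setminus\R}|\Im z|\,|\Im w|\,\big|G_\mu(z,w)-G_\nu(z,w)\big|\]
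is invariant under translations and under dilations of either coordinate. Convergence with respect to $\varrho$ implies weak convergence. All constants in this section are absolute.

\begin{lem}\label{cauchy}
For bounded pairs $X$ and $\tilde X$ we have $\varrho(\rho_X,\rho_{\tilde X})\leq2\dd_2(X,\tilde X)$.
\end{lem}

\begin{proof}
Let $\sigma$ and $\sigma'$ be the signs of $\Im z$ and $\Im w$. Take
\[a(\mathbf x)=\begin{pmatrix}\sigma\mathbf x^{(1)}&0\\0&\sigma'\mathbf x^{(2)}\end{pmatrix},\qquad B_\zeta=\begin{pmatrix}\sigma z&\zeta\\ \zeta&\sigma'w\end{pmatrix}.\]
Then $B_\zeta\in\HH_2$ on the disc $|\zeta|^2<|\Im z\,\Im w|$, and the coefficient of $\zeta^2$ in $\LL_X(B_\zeta)$ is $-\sigma\sigma'G_{\rho_X}(z,w)$. If a holomorphic function on a disc of radius $R$ has imaginary part bounded by $\epsilon$, then its second Taylor coefficient has modulus at most $2\epsilon/R^2$. Apply this to $\LL_X(B_\zeta)-\LL_{\tilde X}(B_\zeta)$.
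\end{proof}

\begin{thm}\label{bifree1}
Let $\mu_1,\ldots,\mu_N\in\mathscr{P}_{\R^2}$ and $k\geq1$. There exist a set $I$ of at most $k$ indices and a law $\nu\in\mathcal{ID}(\boxplus\boxplus)$ such that
\[\varrho\big(\mu_1\bfconv\cdots\bfconv\mu_N,\ \mu_I\bfconv\nu\big)\leq\frac Ck,\]
where $\mu_I$ is the bi-free convolution of the $\mu_j$ with $j\in I$. If all $\mu_j$ equal $\mu$, then $\varrho(\mu^{\boxplus\boxplus N},\nu)\leq C/N$ for some $\nu\in\mathcal{ID}(\boxplus\boxplus)$.
\end{thm}

\begin{proof}
Let $X_j$ be the pair of coordinate functions on $(\R^2,\mu_j)$, placed in the free product of the algebras $L^\infty(\mu_j)$. Let $X_j^R=X_j\chi_{\{\|\mathbf x\|\leq R\}}$. Choose $R_0$ with $\sum_j\mu_j(\{\|\mathbf x\|>R_0\})\leq1/k$, and apply Theorem \ref{pencil} with $d=m=2$ to the pairs $X_j^{R_0}$. By Proposition \ref{rankprop}, the resulting $I$ and $Y$ satisfy
\[\dd_2\Big(\sum_jX_j^R,\ \sum_{j\in I}X_j^R+Y\Big)\leq\frac Ck\qquad\text{for all }R\geq R_0.\]
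By \eqref{twoband}, the law $\nu=\rho_Y$ is $\bfconv$-infinitely divisible. Lemma \ref{cauchy} and \eqref{twoband} give the required bound for the truncated measures. We let $R\to\infty$ and use the weak continuity of $\bfconv$. The second assertion follows in the same way from the second part of Theorem \ref{pencil}.
\end{proof}

For convolution powers, $\varrho$ can be replaced by the Kolmogorov distance on the plane at the cost of a logarithm. The proof uses a coupling and two one-dimensional lemmas. The first rests on a Lipschitz estimate familiar from \cite{Biane}.

\begin{lem}\label{helly}
Let $\sigma\in\mathscr{P}_\R$ have compact support, and let $n\geq3$. There is $x_0\in\R$ such that $|z-x_0|\,|G_{\sigma^{\boxplus n}}(z)|\leq5$ for all $z\in\C^+$.
\end{lem}

\begin{proof}
Put $F=1/G_{\sigma^{\boxplus n}}$ and $\omega=(z+(n-1)F)/n$, so that $F=1/G_\sigma(\omega)$ by \eqref{sub}. The Nevanlinna representation of $1/G_\sigma$ gives
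\[z=\omega+\gamma+\int_\R\frac{d\lambda(s)}{\omega-s}\]
with $\gamma\in\R$ and a finite positive measure $\lambda$. Taking imaginary parts shows that $\int|\omega-s|^{-2}d\lambda(s)\leq1$. By the Cauchy--Schwarz inequality, $|z-z'|\leq2|\omega(z)-\omega(z')|$ for $z,z'\in\C^+$. It follows that
\[|z-z'|\leq\frac{2(n-1)}{n-2}|F(z)-F(z')|\leq4|F(z)|+4|F(z')|.\]
Thus the compact intervals with midpoint $\Re z$ and radius $4|F(z)|$ meet pairwise, and so they have a common point $x_0$. Since $\Im z\leq|F(z)|$, we get $|z-x_0|\leq5|F(z)|$.
\end{proof}

Let $T$ be a free Poisson element with cumulants $\kappa_l(T)=n^{1-l}$, where $n\geq12$. Then $T>0$, $\|T^{1/2}-1\|\leq n^{-1/2}$ and $\tau(T^{-1})=n/(n-1)$.

\begin{lem}\label{proj}
Let $b\in\M$ be selfadjoint and free from $T$, and suppose that $|zG_b(z)|\leq5$ on $\C^+$. Put $b'=T^{1/2}bT^{1/2}$. Then, for every $x\in\R$,
\[\big\|\chi_{(-\infty,x]}(b)-\chi_{(-\infty,x]}(b')\big\|_2^2\leq\frac{C\log n}n.\]
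\end{lem}

\begin{proof}
For $z=x+i\eta\in\C^+$ let
\[Z=(zT^{-1}-b)^{-1}=T^{1/2}(z-b')^{-1}T^{1/2},\]
and let $E_b$ be the conditional expectation onto $W^*(b)$. For large $|z|$, expand $Z=\sum_{l\geq0}z^{-l-1}T(bT)^l$. Sorting the moment-cumulant formula according to the block of the first $T$ gives
\[E_b[Z]=\frac{1+bE_b[Z]}{z(1-g/n)},\qquad g=z^{-1}\tau(b+b^2Z).\]
Hence $E_b[Z]=(\zeta-b)^{-1}$ for a scalar $\zeta=\zeta(z)$ satisfying
\[z=\zeta\Big(1+\frac{\zeta G_b(\zeta)-1}n\Big).\]
Since $\Im E_b[Z]$ is negative and invertible, the function $E_b[Z]^{-1}+b$ is holomorphic on $\C^+$ with positive imaginary part. So these relations persist on $\C^+$, with $\zeta\in\C^+$. The hypothesis then gives $|\zeta-z|\leq12|z|/n$.

Put $Z_0=(\zeta-b)^{-1}$. We have $\eta Z^*T^{-1}Z=-\Im Z$ and $zE_b[T^{-1}Z]=1+bZ_0=\zeta Z_0$. Therefore
\[\|T^{-1/2}(Z-Z_0)\|_2^2=\Big(\frac{\Im\zeta}\eta-2\Re\frac\zeta z+\frac n{n-1}\Big)\|Z_0\|_2^2\leq\frac{C|z|}{n\eta}\|Z_0\|_2^2.\]
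Suppose that $\eta\geq24|z|/n$. Then $|\zeta-z|\leq\eta/2$ and $\|Z_0\|_2^2=|\Im G_b(\zeta)|/\Im\zeta\leq20/(|z|\eta)$. We also have
\[\|Z_0-(z-b)^{-1}\|_2\leq\frac{|\zeta-z|}\eta\|Z_0\|_2,\qquad\|Z-(z-b')^{-1}\|\leq\frac C{\sqrt n\,\eta}.\]
With $\lambda=\rho_{(b,b')}$, these estimates combine to give
\begin{equation}\label{res}
\int\frac{(s-t)^2}{|z-s|^2|z-t|^2}\,d\lambda(s,t)=\|(z-b)^{-1}-(z-b')^{-1}\|_2^2\leq\frac C{n\eta^2}.
\end{equation}

Next, $b'T^{-1/2}=T^{1/2}b$, and so $b'-b=b'(1-T^{-1/2})-(1-T^{1/2})b$. Let $\mathsf l$ and $\mathsf r$ be left multiplication by $b'$ and right multiplication by $b$ on $L^2(\M)$. Apply $(|\mathsf l|+|\mathsf r|+\epsilon)^{-1}$ to this identity and let $\epsilon\to0^+$. We obtain
\begin{equation}\label{far}
\int_{\{s\neq t\}}\frac{(s-t)^2}{(|s|+|t|)^2}\,d\lambda(s,t)\leq\frac Cn.
\end{equation}

The quantity to be estimated is $\lambda(\Omega)$, where $\Omega$ consists of the points $(s,t)$ with exactly one coordinate in $(-\infty,x]$. On $\Omega$ we have $h:=|s-t|=|s-x|+|t-x|>0$. Put $\eta_0=48|x|/n$. We cover $\Omega$ by three parts, of which the first two are empty if $x=0$.

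The part where $h\leq\eta_0$ lies in $\{|s-x|\leq\eta_0\}$. Its measure is therefore at most $2\eta_0|G_b(x+i\eta_0)|\leq C/n$.

On the part where $\eta_0<h\leq|x|/2$,
\[\int_{\eta_0}^{|x|}\frac{(s-t)^2\,\eta\,d\eta}{|x+i\eta-s|^2|x+i\eta-t|^2}\geq\int_h^{2h}\frac{h^2\eta\,d\eta}{(h^2+\eta^2)^2}=\frac3{20}.\]
The estimate \eqref{res} is valid throughout this range of $\eta$. Hence this part has measure at most $Cn^{-1}\log n$.

On the part where $h>|x|/2$ we have $|s|+|t|\leq5h$, and \eqref{far} bounds its measure by $C/n$.
\end{proof}

\begin{thm}\label{bifree2}
For every $\mu\in\mathscr{P}_{\R^2}$ and $n\geq2$ there is $\mathbf c\in\R^2$ such that, with $\mathring\mu=\mu(\,\cdot+\mathbf c)$,
\[d_K\big(\mu^{\boxplus\boxplus n},\ \delta_{n\mathbf c}\bfconv\Pi(n\mathring\mu)\big)\leq\frac{C\log n}n.\]
\end{thm}

\begin{proof}
We may assume that $n\geq12$. Suppose first that $\mu$ has compact support. Let the coordinates of $n\mathbf c$ be the points given by Lemma \ref{helly} for the two marginals. Let $X$ be a bounded pair with $\rho_X=\mathring\mu$, and let $S=(b_1,b_2)$ be the sum of $n$ free copies of $X$. Take $T$ free from $S$, and put $Y=(T^{1/2}b_1T^{1/2},T^{1/2}b_2T^{1/2})$.

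Denote by $\pi^c$ the Kreweras complement of $\pi$. By traciality and the product formula for free cumulants \cite[Theorem 14.4]{NS},
\[\kappa_w(Y)=\sum_\pi\kappa_\pi(S)\kappa_{\pi^c}(T)=\sum_\pi n^{|\pi|}\kappa_\pi(X)\,n^{1-|\pi|}=n\,\tau(w(X)).\]
Hence $\rho_S=\mathring\mu^{\boxplus\boxplus n}$ and $\rho_Y=\Pi(n\mathring\mu)$, by \eqref{twoband} and \eqref{poisson}.

Fix $x_1,x_2\in\R$. Let $p_i$ and $p_i'$ be the spectral projections of $b_i$ and $T^{1/2}b_iT^{1/2}$ for $(-\infty,x_i]$. The difference of the distribution functions of $\rho_Y$ and $\rho_S$ at $(x_1,x_2)$ is
\[\tau\big((p_1'-p_1)p_2\big)+\tau\big(p_1(p_2'-p_2)\big)+\tau\big((p_1'-p_1)(p_2'-p_2)\big).\]
The last term is bounded by $\|p_1'-p_1\|_2\|p_2'-p_2\|_2$.

The first two terms are also quadratic in these norms. Indeed, $p_1'\in W^*(b_1,T)$, and $T$ is free from $W^*(b_1,b_2)$. So the conditional expectation $f$ of $p_1'$ onto $W^*(b_1,b_2)$ lies in $W^*(b_1)$. It commutes with $p_1$ and satisfies $0\leq f\leq1$. Consequently,
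\[\big|\tau\big((p_1'-p_1)p_2\big)\big|\leq\tau(|f-p_1|)=\tau\big(p_1(1-p_1')\big)+\tau\big((1-p_1)p_1'\big)=\|p_1'-p_1\|_2^2.\]
The second term is treated in the same way. Lemma \ref{proj} now proves the theorem for compactly supported $\mu$.

For general $\mu$, take compactly supported measures converging weakly to $\mu$. Lemma \ref{helly} at $z=i$ shows that their centers stay bounded, so we may assume that the centers converge. The convolution powers then converge weakly. So do the compound Poisson laws, because their $\phi$-transforms converge locally uniformly and are uniformly small at infinity in truncated cones \cite[Proposition 2.3]{HHW}. Since $d_K$ is lower semicontinuous under weak convergence, the inequality passes to the limit.
\end{proof}

\section{Optimality of the rates}
Sums of coin tosses already attain the orders found above. Let $\beta=\frac12(\delta_{-1}+\delta_1)$.

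\begin{prop}\label{lower}
There is $c>0$ such that, for all $n\geq2$, all integers $0\leq l\leq n/2$ and all $\boxplus$-infinitely divisible $\nu\in\mathscr{P}_\R$,
\[\epsilon:=\sup_{z\in\C^+}\Im z\,\big|G_{\beta^{\boxplus n}}(z)-G_{\beta^{\boxplus l}\boxplus\nu}(z)\big|\geq\frac cn.\]
\end{prop}

\begin{proof}
The supremum is invariant under dilations, so we may rescale $\beta$ to have variance $1/n$. Its Voiculescu transform is then $\phi_\beta(u)=\frac12(\sqrt{u^2+4/n}-u)$. Let $F$ and $\tilde F$ be the reciprocals of the two Cauchy transforms. The function $\phi_\nu$ extends to $\C^+$ \cite{BV}. By analytic continuation,
\[F+n\phi_\beta(F)=z=\tilde F+l\phi_\beta(\tilde F)+\phi_\nu(\tilde F),\qquad\Im z>2.\]

Since $\beta^{\boxplus n}$ has mean $0$ and variance $1$, we have $|F(z)-z|\leq1/\Im z$ and $|F'(z)-1|\leq1/(\Im z)^2$. By symmetry, for $y\in\{4,8\}$ there is a point $z_y$ on the imaginary axis with $F(z_y)=iy$ and $\Im z_y>7/2$. We may assume that $\epsilon$ is smaller than a fixed constant. Then $|F-\tilde F|\leq C\epsilon$ on the disc $|z-z_y|\leq1/2$. By Rouch\'e's theorem, $\tilde F$ takes the value $iy$ within distance $2C\epsilon$ of $z_y$. Therefore
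\[\big|(n-l)\phi_\beta(iy)-\phi_\nu(iy)\big|\leq2C\epsilon,\qquad y=4,8.\]

By the free L\'evy--Hin\v{c}in formula there is a finite positive measure $\sigma$ with
\[-y\Im\phi_\nu(iy)=\int\frac{y^2(1+s^2)}{y^2+s^2}\,d\sigma(s),\]
and this is nondecreasing in $y$. On the other hand,
\[-ny\Im\phi_\beta(iy)=\frac2{1+\sqrt{1-4/(ny^2)}}=1+\frac1{ny^2}+\frac2{n^2y^4}+\cdots\]
has positive coefficients, so it decreases by at least $3/(64n)$ between $y=4$ and $y=8$. Since $n-l\geq n/2$, it follows that $24C\epsilon\geq3/(128n)$.
\end{proof}

\begin{thm}
The orders $1/k$ and $1/N$ in Theorems \ref{main} and \ref{bifree1} cannot be improved. The left side of \eqref{intro2} lies between $c/n$ and $C\log n/n$, with absolute positive constants.
\end{thm}

\begin{proof}
For laws on the line, integration by parts gives $\Im z\,|G_\sigma(z)-G_{\sigma'}(z)|\leq\pi d_K(\sigma,\sigma')$. For planar laws, the same expression formed with the first marginals is at most $\varrho$, as one sees by letting $w\to i\infty$. The Kolmogorov distance of the marginals is at most that of the planar laws. Moreover, the first coordinate of an infinitely divisible tuple, and the first marginal of a law in $\mathcal{ID}(\boxplus\boxplus)$, are $\boxplus$-infinitely divisible.

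Now take summands whose first coordinate has law $\beta$ and whose other coordinates vanish, and let $P$ be the first coordinate. Proposition \ref{lower} with $n=N=2k$ and $l=|I|$ shows that $1/k$ is optimal. With $l=0$ it gives the remaining lower bounds.
\end{proof}

\end{document}
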